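\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{axiom}{Axiom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GAP}{\mathrm{GAP}}

\title{\Large Heredity Determines the Thermal Distribution\\ of the Wave Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rules that assign a distribution of wave functions to each quantum system. A rule is hereditary if measuring one of two noninteracting systems leaves the other distributed as the rule prescribes. We determine all covariant, continuous, hereditary rules: they are the mixtures, over temperature, of the Scrooge (GAP) ensembles of Gibbs states. Earlier characterizations prescribe the density matrix, whereas here it is derived. We also classify the rules that are hereditary only for energy measurements, or only for measurements blind to energy, and we treat noncommuting charges.
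\end{abstract}

\section{Introduction}

Consider a physicist who wants to describe the wave function of a system in thermal equilibrium. Statistical mechanics offers her a density matrix, but many distributions of wave functions have that same average. They are distinguishable in experiments that also record a measurement of the system's environment. She therefore needs a principle for choosing among them.

\citet{GLTZ} proposed \emph{heredity} as such a principle. Take a system and a bath that do not interact, and draw their joint wave function from the equilibrium distribution. Now measure the bath. The collapsed wave function of the system should have the system's own equilibrium distribution. These authors exhibited a family of measures $\GAP(\rho)$, indexed by density matrices, with three properties: $\GAP(\rho)$ averages to $\rho$, the family is unitarily covariant, and it is hereditary. They conjectured that no other family has all three.

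A recent preprint \citep{Scrooge26} proves a uniqueness theorem of this form, and shows that the first property cannot simply be deleted. We regard the conjecture as settled there and do not claim it. But the first property supplies the equilibrium density matrix as an input. The question behind the conjecture, namely \emph{which families are hereditary}, has to our knowledge remained open. This paper answers it.

We index distributions by Hamiltonians and prescribe no averages. Our main result (Theorem~\ref{thm:main}) says that a covariant, continuous rule is hereditary exactly when it draws an inverse temperature $\beta$ from a fixed distribution, and then draws the wave function from $\GAP(e^{-\beta H}/Z)$. Thus one consistency condition yields both the exponential form of the Gibbs state and the Gaussian form of the ensemble.

We also determine how the answer depends on what is measured in the bath. If heredity is required only for measurements that reveal nothing about energy, the solutions are indexed by a random distribution of temperatures (Theorem~\ref{thm:blind}). If it is required only for energy measurements, they are indexed by a temperature and a stochastic process (Theorem~\ref{thm:energy}). As a consequence, the conjecture remains true under the first weakening and becomes false under the second (Corollary~\ref{cor:gltz}). Finally, Theorem~\ref{thm:group} gives the classification for the charges of any compact Lie group.

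The method comes from stochastic choice. \citet{SSTW} characterize random coefficients logit by consistency across separable decisions. They attach infinitely many binary decisions to a given one and apply de Finetti's theorem. They then compare configurations with equal total outcome, and a vanishing second moment turns these comparisons into almost sure exponential laws. We use the same argument with qubits as the binary decisions and energy as the outcome. Applied directly, it determines only the average density matrix. The additional step is to extract a \emph{random} density matrix from the distribution of wave functions, and to run the argument on each of its realizations.

\subsection{Related Literature}

The measure $\GAP(\rho)$ was introduced by \citet{JRW}, under the name Scrooge ensemble, as a minimizer of accessible information. \citet{GLTZ} proposed it as the equilibrium distribution of the wave function, and \citet{GLMTZ} showed that it arises from typical states and bath bases. Its behavior under collapse, which we recall in Lemma~\ref{lem:collapse}, is due to \citet{GLTZ} for product states; see \citet{Tumulka} for the general case. The closest work to ours is \citet{Scrooge26}. Our proofs do not use it.

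The same ensembles appear in the study of deep thermalization. There, \citet{Mark} distinguish bath measurements that reveal energy from those that do not, and obtain mixtures of Scrooge ensembles in the former case. We borrow this distinction. Their arguments concern the dynamics of particular systems, while ours classify the consistent assignments across all systems.

A separate literature derives the Gibbs \emph{state} from composition. Examples are complete passivity \citep{PW,Lenard} and independence of uncoupled systems \citep{ST}. Mixtures of Gibbs states are studied as superstatistics \citep{BC}, and Gibbs states for noncommuting charges were derived by \citet{YH}. These results do not address the distribution of the wave function. Indeed, the three families in Theorems~\ref{thm:main}--\ref{thm:energy} produce exactly the same average states.

Two probabilistic ingredients have classical counterparts. Proposition~\ref{prop:states} is a variant of the representation of rotation invariant sequences as mixtures of Gaussians \citep{Freedman,Dawid}. Equation~\eqref{eq:tc} is the time-change formula of \citet{BS} for heavy-tailed time series.

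\section{Model}

A \emph{system} is a nonzero separable complex Hilbert space $V$ together with a Hamiltonian $H_V$ that is bounded below and has compact resolvent. We write $a,b$ for elements of an orthonormal eigenbasis $A$, and $E_a,E_b$ for their energies. For an operator $\sigma$ we write $\sigma(a)=\langle a|\sigma|a\rangle$. The \emph{composite} $V\otimes W$ has Hamiltonian $H_V\otimes 1+1\otimes H_W$.

Two kinds of systems play a special role. The \emph{inert} system $\C^d$ has Hamiltonian zero. The \emph{qubit} $Q_t$ has basis $\{0,1\}$, with energies $0$ and $t\in\R$.

We fix a \emph{domain}: a class of systems that contains the finite-dimensional ones and is closed under composition and isomorphism. A \emph{rule} $\Phi$ assigns to each system $V$ in the domain a Borel probability measure $\Phi(V)$ on the unit vectors of $V$, taken up to phase. Its \emph{mean state} is
\[
\bar\rho(V)=\int|\psi\rangle\langle\psi|\,\dd\Phi(V)(\psi).
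\]

The first axiom says that the rule sees only the Hamiltonian.

\begin{axiom}[Covariance]
If $u\colon V\to W$ is unitary and $uH_Vu^*=H_W$, then $u$ maps $\Phi(V)$ to $\Phi(W)$.
\end{axiom}

The second concerns only averages.

\begin{axiom}[Continuity]
On each finite-dimensional space, the mean state is a continuous function of the Hamiltonian.
\end{axiom}

To state the main axiom, let $\Psi$ be a random unit vector in $V\otimes W$, and let $(v_j)$ be an orthonormal basis of $W$. Write $\Psi=\sum_j x_j\otimes v_j$. Given $\Psi$, select $j$ with probability $\|x_j\|^2$. The vector $x_j/\|x_j\|$ is the \emph{conditional wave function}. We say that $\Phi$ is \emph{hereditary for} $(v_j)$ if, for every $V$, the conditional wave function of $\Psi\sim\Phi(V\otimes W)$ has law $\Phi(V)$.

\begin{axiom}[Heredity]
The rule is hereditary for every orthonormal basis of every system.
\end{axiom}

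We also consider two weaker conditions. \emph{Energy heredity} requires heredity only for eigenbases of $H_W$. \emph{Blind heredity} requires it only for \emph{blind} bases. These are the bases of a finite-dimensional $W$ for which $\langle v_j|h(H_W)|v_j\rangle$ does not depend on $j$, for any function $h$. The discrete Fourier transform of an eigenbasis is blind. Every basis of an inert system is both blind and an eigenbasis.

We now define the rules that will appear in our results. For a bounded Borel function $f$ of the wave function, let
\[
\hat f(x)=\|x\|^2f(x/\|x\|),\qquad \hat f(0)=0.
\]
Given a density matrix $\sigma$, let $g$ be a centered, circularly symmetric Gaussian vector with $\E|g\rangle\langle g|=\sigma$. The measure $\GAP(\sigma)$ is defined by
\[
\int f\,\dd\GAP(\sigma)=\E\hat f(g).
\]
Its mean state is $\sigma$. When $Z_V(\beta)=\tr e^{-\beta H_V}$ is finite, the Gibbs state is $\gamma_\beta(V)=e^{-\beta H_V}/Z_V(\beta)$. A probability measure $\nu$ on $\R$ is \emph{admissible} if $Z_V$ is $\nu$-almost surely finite for each $V$ in the domain. On the domain of finite-dimensional systems, every $\nu$ is admissible.

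\subsection{Implications of the Axioms}

Heredity constrains only composite systems, and a generic three-level system is not a composite. Covariance says little about such a system, beyond making the phases in the eigenbasis uniform. Nevertheless, the axioms tie its distribution to those of all other systems.

For example, suppose that in the mean state of $Q_1\otimes Q_1$ the two qubits are independently excited, each with probability $1/3$. Then the axioms force the system with energies $0,1,3$ to have the distribution $\GAP(\sigma)$, with $\sigma=\frac1{13}\mathrm{diag}(8,4,1)$. We explain why in \S\ref{sec:single}.

\section{Heredity and Thermal Scrooge Ensembles}

\begin{theorem}\label{thm:main}
A rule $\Phi$ satisfies covariance, continuity and heredity if and only if
\[
\Phi(V)=\int\GAP\big(\gamma_\beta(V)\big)\,\dd\nu(\beta)\qquad\text{for all }V,
\]
for some admissible probability measure $\nu$ on $\R$. The measure $\nu$ is unique.
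\end{theorem}

The proof is in \S\ref{sec:proof}. It uses only energy heredity and blind heredity, so these two conditions together imply heredity for all bases, given the other axioms.

According to the theorem, the only freedom in a hereditary rule is uncertainty about one number, and this uncertainty is the same for every system. Negative temperatures are allowed on the finite-dimensional domain. They are excluded as soon as the domain contains an infinite-dimensional system, since $Z_V(\beta)$ is then infinite for $\beta\le0$.

\section{Correlations and a Single Temperature}\label{sec:single}

Under the rule of Theorem~\ref{thm:main}, the covariance of the two occupation numbers in $\bar\rho(Q_1\otimes Q_1)$ equals the variance of $1/(1+e^\beta)$ under $\nu$. It is therefore nonnegative, and it vanishes exactly when $\nu$ is a point mass. In the example above it vanishes and $\beta=\log2$, which gives the stated distribution.

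Prescribing the mean state thus serves only to select a temperature. When it is prescribed, we can ask how much of heredity is needed.

\begin{corollary}\label{cor:gltz}
Let $\Phi$ be covariant, with $\bar\rho(V)=\gamma_1(V)$ for all $V$ in the domain. If $\Phi$ satisfies blind heredity, then $\Phi(V)=\GAP(\gamma_1(V))$ for all $V$. Energy heredity does not suffice for this conclusion.
\end{corollary}

The proof is in Appendix~\ref{app:blind}. Every density matrix $\rho$ with trivial kernel is the state $\gamma_1$ of the Hamiltonian $-\log\rho$. For such density matrices, the corollary gives the conclusion conjectured by \citet{GLTZ} under a weaker heredity assumption.

\section{Restricted Measurements}

In this section the domain consists of the finite-dimensional systems. We classify the rules that satisfy each of the two weaker forms of heredity.

\begin{theorem}\label{thm:blind}
A rule $\Phi$ satisfies covariance, continuity and blind heredity if and only if
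\[
\Phi(V)=\int\GAP\left(\int\gamma_\beta(V)\,\dd\mu(\beta)\right)\dd\Pi(\mu)\qquad\text{for all }V,
\]
where $\Pi$ is a probability measure on the set of probability measures on $\R$. The measure $\Pi$ is unique.
\end{theorem}

Here temperatures can be mixed at two levels, inside the Gaussian covariance and outside it. A blind measurement carries no information about the inner mixture, and so leaves it intact. An energy measurement would update it.

Energy heredity allows a different kind of freedom. Let $\beta$ be a real random variable, and let $Y=(Y_t)_{t\in\R}$ be a nonnegative process on the same probability space, with $Y_0=1$. We call $(\beta,Y)$ \emph{balanced} if, for every $s\in\R$ and every nonnegative $f$ measurable for the product $\sigma$-algebra,
\begin{equation}\label{eq:tc}
\E\big[f(\beta,Y)\,\one_{\{Y_{-s}>0\}}\big]=\E\big[Y_s\,f(\beta,Y_{s+\cdot}/Y_s)\big].
\end{equation}
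The integrand on the right is zero when $Y_s=0$. For each $a$ in an eigenbasis of $V$, define the random density matrix
\begin{equation}\label{eq:sigmaa}
\sigma^a\ \propto\ \sum_{b\in A}e^{-\beta E_b}\,Y_{E_b-E_a}\,|b\rangle\langle b|.
\end{equation}

\begin{theorem}\label{thm:energy}
A rule $\Phi$ satisfies covariance, continuity and energy heredity if and only if
\[
\Phi(V)=\E\sum_{a\in A}\frac{e^{-\beta E_a}}{Z_V(\beta)}\,\GAP(\sigma^a)\qquad\text{for all }V,
\]
for some balanced pair $(\beta,Y)$. The law of the pair is unique, and $\bar\rho(V)=\E\gamma_\beta(V)$.
\end{theorem}

The choice $Y\equiv1$ gives the rules of Theorem~\ref{thm:main}. The choice $Y_t=\one_{\{t=0\}}$ is also balanced. It selects an energy level with its Gibbs probability, and then a uniformly random eigenvector of that level. Between these lie many others. If $X$ is a nonnegative stationary process with $\E X_0=1$, independent of $\beta$, then $Y=X/X_0$ is balanced under the law weighted by $X_0$. One example is $X_t=1+\cos(t+\theta)$ with a uniform phase $\theta$.

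Theorems~\ref{thm:blind} and~\ref{thm:energy} are proved in Appendices~\ref{app:blind} and~\ref{app:energy}.

\section{Ensembles for Abstract Symmetry Groups}

So far the only conserved quantity has been energy. We now allow several charges, which need not commute, such as the components of spin.

Fix a compact Lie group $G$ with Lie algebra $\mathfrak g$. In this section a system is a nonzero finite-dimensional continuous unitary representation $(V,\pi)$ of $G$. Composites are tensor products, and inert systems are trivial representations. Covariance now refers to unitary intertwiners. Heredity is unchanged, and we make no continuity assumption.

Each $\xi\in\mathfrak g$ defines a Hermitian charge $C_V(\xi)=i\,\dd\pi(\xi)$ and a Gibbs state
\[
\gamma_\xi(V)=e^{-C_V(\xi)}\big/\tr e^{-C_V(\xi)}.
\]
Choose representatives $V_1,V_2,\ldots$ of the countably many isomorphism classes of systems. Let $\mathcal T$ be the closure, in the product topology, of the set of sequences $(\gamma_\xi(V_n))_n$. This compact metrizable space consists of the Gibbs families and their limits as $\xi$ tends to infinity. Each $\tau\in\mathcal T$ defines a state $\tau_V$ on every system. These states are covariant and satisfy $\tau_{V\otimes W}=\tau_V\otimes\tau_W$, since both properties pass to limits.

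\begin{theorem}\label{thm:group}
A rule $\Phi$ on representations of $G$ satisfies covariance and heredity if and only if
\[
\Phi(V)=\int\GAP(\tau_V)\,\dd\nu(\tau)\qquad\text{for all }V,
\]
for some probability measure $\nu$ on $\mathcal T$. The measure $\nu$ is unique.
\end{theorem}

The proof is in Appendix~\ref{app:group}. For $G=SU(2)$, the parameter $\xi$ is a magnetic field divided by a temperature. For a finite group, $\mathcal T$ is a single point, and the uniform distribution is the only covariant hereditary rule.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first use inert baths to represent a rule by random density matrices. We then attach infinitely many qubits and apply de Finetti's theorem, which shows that each realization is a mixture of Gibbs states. Finally, we compare two ways of measuring one qubit, and find that this mixture is a point mass.

\subsection{Two Properties of GAP Measures}

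Given a density matrix $\sigma$ on $V\otimes W$ and a basis $(v_j)$ of $W$, define probabilities $p_j$ and, when $p_j>0$, density matrices $\sigma_j$ by
\[
p_j\sigma_j=(1\otimes\langle v_j|)\,\sigma\,(1\otimes|v_j\rangle).
\]

\begin{lemma}\label{lem:collapse}
If $\Psi\sim\GAP(\sigma)$, then its conditional wave function has law $\sum_jp_j\GAP(\sigma_j)$.
\end{lemma}

\begin{proof}
The expectation of $f$ at the conditional wave function is $\E\sum_j\hat f(x_j)$. The sum is homogeneous of degree two in $\Psi$, so we may replace $\Psi$ by a Gaussian vector with covariance $\sigma$. Then $x_j$ is Gaussian with covariance $p_j\sigma_j$.
\end{proof}

We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:lln}
Let $\Psi\sim\GAP(\sigma\otimes I/d)$ on $V\otimes\C^d$, and let $R$ be its reduced density matrix on $V$. Then $\E\|R-\sigma\|_2\le2/\sqrt d$.
\end{lemma}

\begin{proof}
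Let $g_1,\ldots,g_d$ be independent Gaussians with covariance $\sigma$, and let $S=\frac1d\sum_i|g_i\rangle\langle g_i|$. By the definition of $\GAP$,
\[
\E\|R-\sigma\|_2=\E\|S-(\tr S)\sigma\|_2\le\E\|S-\sigma\|_2+\E|\tr S-1|.
\]
Since $\E\|g_1\|^4=1+\tr\sigma^2$, we have $\E\|S-\sigma\|_2^2=1/d$ and $\E|\tr S-1|^2\le1/d$.
\end{proof}

\subsection{From Wave Functions to Random Density Matrices}

\begin{proposition}\label{prop:states}
Let $\Phi$ be covariant, and hereditary for the bases of inert systems. For each $V$ there is a unique probability measure $m_V$ on density matrices such that
\begin{equation}\label{eq:rep}
\Phi(V\otimes\C^d)=\int\GAP(\sigma\otimes I/d)\,\dd m_V(\sigma)\qquad\text{for all }d\ge1.
\end{equation}
The family $(m_V)$ is covariant, and $m_{V\otimes\C^k}$ is the law of $\sigma\otimes I/k$ under $m_V$. Moreover, $m_V$-almost every $\sigma$ commutes with all unitaries that commute with $H_V$, and so is a function of $H_V$.
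\end{proposition}

\begin{proof}
Regard $\Psi\sim\Phi(V\otimes\C^n)$ as a Hilbert--Schmidt operator $T\colon\C^n\to V$. Its reduced density matrix is $R=TT^*$, whose law we denote by $\lambda_n$.

Fix $d$ and let $n=dk$. By covariance, any $d$ distinct columns of $T$ have the law of $TU$, where $U$ is a uniformly random $n\times d$ isometry independent of $T$. Heredity for $(V\otimes\C^d)\otimes\C^k$ therefore gives
\[
\int f\,\dd\Phi(V\otimes\C^d)=\E\hat f(X),\qquad X=\sqrt k\,TU.
\]
In particular, $\E\|X\|^2=1$.

We realize $U$ through the polar decomposition $M=U(M^*M)^{1/2}$ of an $n\times d$ matrix $M$ with independent standard complex Gaussian entries. Then $N=(M^*M/n)^{1/2}$ is independent of $X$, and tends to $I$ in mean square as $n\to\infty$. Given $T$, the vector $XN=TM/\sqrt d$ is Gaussian with covariance $R\otimes I/d$.

If $f$ is Lipschitz, there is a constant $c$ with $|\hat f(x)-\hat f(y)|\le c\|x-y\|(\|x\|+\|y\|)$. Hence
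\[
\big|\E\hat f(XN)-\E\hat f(X)\big|\le c\,\E\big[\|N-I\|(1+\|N\|)\big]\longrightarrow0.
\]
We have shown that $\int\GAP(R\otimes I/d)\,\dd\lambda_n(R)$ converges weakly to $\Phi(V\otimes\C^d)$ along the multiples of $d$.

Next we show that $(\lambda_n)$ is tight. By heredity, each $\lambda_n$ has mean $\bar\rho(V)$. Choose finite-rank projections $P_l$, $l\ge1$, with $\tr(1-P_l)\bar\rho(V)\le4^{-l}$. The set of density matrices with $\tr(1-P_l)\sigma\le2^{-l}/\varepsilon$ for all $l$ is compact in trace norm. By Markov's inequality, it has $\lambda_n$-measure at least $1-\varepsilon$.

The map $\sigma\mapsto\GAP(\sigma\otimes I/d)$ is weakly continuous, because $\sigma\mapsto\sigma^{1/2}$ is continuous from the trace norm to $\|\cdot\|_2$. Any limit point of the sequence $(\lambda_{l!})_l$ therefore satisfies \eqref{eq:rep} for all $d$.

For uniqueness, suppose that $m_V$ satisfies \eqref{eq:rep}. By Lemma~\ref{lem:lln}, $\int h\,\dd\lambda_d\to\int h\,\dd m_V$ for every $\|\cdot\|_2$-Lipschitz function $h$. This determines $m_V$. Uniqueness in turn implies covariance and the formula for $m_{V\otimes\C^k}$.

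Finally, let $u$ be a unitary commuting with $H_V$. Then $1\oplus u$ commutes with the Hamiltonian of $V\otimes\C^2=V\oplus V$. So $\frac12(\sigma\oplus u\sigma u^*)$ has the same law as $\frac12(\sigma\oplus\sigma)$, which forces $u\sigma u^*=\sigma$ almost surely. Apply this to a countable, strongly dense set of such $u$.
\end{proof}

Heredity passes from wave functions to these random density matrices.

\begin{lemma}\label{lem:pass}
In the setting of Proposition~\ref{prop:states}, suppose that $\Phi$ is hereditary for a basis $(v_j)$ of $W$. Draw $\sigma$ from $m_{V\otimes W}$, and then $j$ with probability $p_j$. Then $\sigma_j$ has law $m_V$. If the basis is blind, then $\sigma_j=\tr_W\sigma$.
\end{lemma}

\begin{proof}
Apply heredity to $(V\otimes\C^d)\otimes W$. By \eqref{eq:rep} and Lemma~\ref{lem:collapse}, the measure $\Phi(V\otimes\C^d)$ is the average of $\GAP(\sigma_j\otimes I/d)$. This holds for every $d$, so the first claim follows from uniqueness.

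Since $\sigma$ is a function of the total Hamiltonian, it has the form $\sum_a|a\rangle\langle a|\otimes h_a(H_W)$. In a blind basis, $\langle v_j|h_a(H_W)|v_j\rangle=\tr h_a(H_W)/\dim W$. This gives the second claim.
\end{proof}

\subsection{Gibbs States from de Finetti}\label{sec:calib}

We use de Finetti's theorem for partial exchangeability \citep{deFinetti} in the following form. Let $(x_{t,i})$ be a $\{0,1\}$-valued array with countably many infinite rows, whose law is invariant under finite permutations within rows. Then the frequency $\Theta_t$ of ones in each row exists almost surely. Given $\Theta=(\Theta_t)$, the entries are independent, and $x_{t,i}$ has mean $\Theta_t$.

Fix a system $V$ with eigenbasis $A$. Let $\Gamma\subset\R$ be a countable $\mathbb Q$-vector space containing $1$ and all differences $E_a-E_b$. For each $t\in\Gamma$, attach infinitely many copies of $Q_t$. A configuration is a point of
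\[
\Omega=A\times\{0,1\}^{\Gamma\times\N}.
\]
A finite set $J\subset\Gamma\times\N$ determines a \emph{block} $U_J=V\otimes\bigotimes_{(t,i)\in J}Q_t$, with eigenbasis $\Omega_J=A\times\{0,1\}^J$. We call a probability measure on $\Omega$ \emph{level} if each of its marginals on $\Omega_J$ gives equal mass to configurations of equal total energy.

The next proposition adapts the central argument of \citet{SSTW} to a random measure.

\begin{proposition}\label{prop:calib}
Let $q$ be a random level measure on $\Omega$, and let $\bar q=\E q$. Suppose that $\Theta_t\to1/2$ in $\bar q$-probability as $t\to0$ in $\Gamma$. Define $\beta=\log\frac{1-\Theta_1}{\Theta_1}$. Then the following holds for almost every $q$. Under $q$, both $\beta$ and $Z_V(\beta)$ are almost surely finite. Given $\beta$, the coordinates are independent, and each has its Gibbs distribution at inverse temperature $\beta$.
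\end{proposition}

\begin{proof}
Fix a level measure $q$. Permutations within a row preserve energy, so de Finetti's theorem applies conditionally on the first coordinate. The expectation of a monomial in $\Theta$ is thus the probability that certain distinct qubits are all excited. These qubits can be chosen outside any given finite set.

Take three qubits with gaps $s$, $t$ and $s+t$. The patterns $(1,1,0)$ and $(0,0,1)$ have equal energy, and they still do when both are extended by the same pattern on other coordinates. Therefore $\E_q[D\cdot P(\Theta)]=0$ for every polynomial $P$, where
\[
D=\Theta_s\Theta_t(1-\Theta_{s+t})-(1-\Theta_s)(1-\Theta_t)\Theta_{s+t}.
\]
Choosing $P=D$ shows that $D=0$ almost surely. The same argument, applied to $n$ qubits of gap $t/n$ and one of gap $t$, gives
\[
\Theta_{t/n}^n(1-\Theta_t)=(1-\Theta_{t/n})^n\,\Theta_t.
\]

These identities also hold $\bar q$-almost surely. By the second, $\Theta_t\in\{0,1\}$ implies $\Theta_{t/n}\in\{0,1\}$. The $\bar q$-probability of the latter event tends to zero. Hence $\ell_t=\log\frac{1-\Theta_t}{\Theta_t}$ is almost surely finite, and the identity $D=0$ says that $\ell$ is additive on $\Gamma$. For rational $r$ we get
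\[
\ell_t-\beta t=\ell_{t-r}-\beta(t-r).
\]
The right side tends to zero in probability as $r\to t$. So $\ell_t=\beta t$ holds $\bar q$-almost surely, and therefore $q$-almost surely for almost every $q$.

Fix such a $q$, and let $F_a$ be the conditional probability, given $\Theta$, that the first coordinate is $a$. Take one qubit of gap $t=E_a-E_b$. The patterns $(a,0)$ and $(b,1)$ have equal energy, so
\[
\E_q\big[\big(F_a(1-\Theta_t)-F_b\Theta_t\big)P(\Theta)\big]=0
\]
for every polynomial $P$. Polynomials are dense in $L^2$ of the law of $\Theta$. Hence $F_a=e^{-\beta(E_a-E_b)}F_b$ almost surely. Since $\sum_aF_a=1$, it follows that $Z_V(\beta)$ is finite and $F_a=e^{-\beta E_a}/Z_V(\beta)$.
\end{proof}

The hypothesis of the proposition follows from our axioms. Suppose that $\Phi$ is covariant and continuous, and hereditary for at least one basis of each system. Then $\tr_W\bar\rho(V\otimes W)=\bar\rho(V)$ for all $V$ and $W$. If the marginals of $\bar q$ are the diagonals of the states $\bar\rho(U_J)$, it follows that
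\begin{equation}\label{eq:cont}
\E_{\bar q}\big(\Theta_t-\tfrac12\big)^2=\tr\Big[\bar\rho(Q_t\otimes Q_t)\,\big(|1\rangle\langle1|-\tfrac12\big)^{\otimes2}\Big].
\end{equation}
Covariance gives $\bar\rho(Q_0\otimes Q_0)=I/4$. So by continuity, \eqref{eq:cont} tends to zero as $t\to0$.

\subsection{Final Steps}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\Phi$ has the stated form. Covariance is clear, and continuity follows from dominated convergence. Heredity follows from Lemma~\ref{lem:collapse} and the identity $\gamma_\beta(V\otimes W)=\gamma_\beta(V)\otimes\gamma_\beta(W)$. The states $\bar\rho(Q_1^{\otimes n})$ determine all moments of $1/(1+e^\beta)$, so $\nu$ is unique.

Conversely, suppose that $\Phi$ satisfies the axioms, and fix $V$. By Proposition~\ref{prop:states}, $m_{U_J}$ is the law of a random probability vector on $\Omega_J$ that is constant on energy levels. By Lemma~\ref{lem:pass}, applied to the Fourier basis of a qubit, these laws are consistent under taking marginals. Kolmogorov's extension theorem yields a random level measure $q$ on $\Omega$ whose marginal on each $\Omega_J$ has law $m_{U_J}$.

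By \eqref{eq:cont}, Proposition~\ref{prop:calib} applies. Let $\mu_q$ be the law of $\beta$ under $q$. Then
\begin{equation}\label{eq:mix}
m_{U_J}\ \text{ is the law of }\ \int\gamma_\beta(U_J)\,\dd\mu_q(\beta).
\end{equation}

It remains to show that $\mu_q$ is a point mass. Let $U=V\otimes Q_1$, and draw $\sigma$ from $m_{U\otimes Q_1}$. Define $p_j$ and $\sigma_j$ using the eigenbasis of the last qubit, and let $\sigma'=\sum_jp_j\sigma_j$ be the partial trace. Lemma~\ref{lem:pass} for the Fourier basis says that $\sigma'$ has law $m_U$. The same lemma for the eigenbasis says that $\sigma_j$ has law $m_U$ when $j$ is drawn from $p$. Hence
\begin{equation}\label{eq:square}
\E\sum_jp_j\|\sigma_j-\sigma'\|_2^2=\E\sum_jp_j\|\sigma_j\|_2^2-\E\|\sigma'\|_2^2=0.
\end{equation}
So for almost every $q$, two copies of $Q_1$ are independent under $q$. Their covariance is the variance of $\Theta_1$ under $q$, and therefore $\mu_q$ is a point mass.

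The location of this point mass is distributed as $\beta$ is under $\bar q$. Call this law $\nu$. It is determined by the states $\bar\rho(Q_1^{\otimes n})$, so it does not depend on $V$. It is admissible by Proposition~\ref{prop:calib}. Now apply \eqref{eq:mix} with $J=\emptyset$ and \eqref{eq:rep} with $d=1$.
\end{proof}

\section{Conclusion}

Heredity was introduced as a way to select an ensemble for a known density matrix. With covariance and continuity it selects the density matrix as well, leaving only the distribution of the temperature free. This conclusion needs both kinds of bath measurement. Either kind alone allows a larger family, which we have described exactly.

Our axioms concern noninteracting systems and are imposed on a full domain. They identify the only consistent candidates for equilibrium, but do not show that a particular interacting system approaches one of them. We have also proved Theorems~\ref{thm:blind}--\ref{thm:group} only in finite dimensions.

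\appendix

\section{Proofs of Theorem~\ref{thm:blind} and Corollary~\ref{cor:gltz}}\label{app:blind}

\begin{proof}[Proof of Theorem~\ref{thm:blind}]
Suppose that $\Phi$ satisfies the three axioms. The derivation of \eqref{eq:mix} used only inert systems, Fourier bases of qubits, and \eqref{eq:cont}. Every finite-dimensional system has a blind basis, so all three are available and \eqref{eq:mix} holds.

Let $\Pi$ be the law of $\mu_q$. The measure $\mu_q$ is determined by the marginals of $q$ on $n$ copies of $Q_1$, for $n=1,2,\ldots$, since these give the moments of $\Theta_1$. By Lemma~\ref{lem:pass} for a blind basis of $V$, these marginals have laws $m_{Q_1^{\otimes n}}$. Hence $\Pi$ does not depend on $V$, and \eqref{eq:rep} gives the representation.

Conversely, let $\Phi$ have the stated form. It is covariant and continuous. For a blind basis of $W$ we have $\langle v_j|\gamma_\beta(W)|v_j\rangle=1/\dim W$ for every $\beta$. So if $\sigma=\int\gamma_\beta(V\otimes W)\,\dd\mu$, then $\sigma_j=\int\gamma_\beta(V)\,\dd\mu$. Lemma~\ref{lem:collapse} gives blind heredity.

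For such a rule, uniqueness in Proposition~\ref{prop:states} identifies $m_{Q_1^{\otimes n}}$ with the law of $\int\gamma_\beta(Q_1)^{\otimes n}\,\dd\mu$. This determines the joint law of the moments of $1/(1+e^\beta)$ under $\mu$, and hence determines $\Pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gltz}]
Construct $q$ as in \S\ref{sec:final}. This step uses only blind bases of inert systems and qubits, even when $V$ is infinite-dimensional. By assumption, $\bar q$ is the product of the Gibbs distributions at inverse temperature $1$. Hence $\Theta_t=1/(1+e^t)$ almost surely. Proposition~\ref{prop:calib} applies and gives $\mu_q=\delta_1$. The first claim now follows from \eqref{eq:mix} and \eqref{eq:rep}.

For the second claim, take $\beta=1$ and $Y_t=\one_{\{t=0\}}$ in Theorem~\ref{thm:energy}. This rule is covariant, satisfies energy heredity, and has mean states $\gamma_1(V)$. On $Q_1$ it is supported on the two eigenvectors, whereas $\GAP(\gamma_1(Q_1))$ has no atoms.
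\end{proof}

\section{Proof of Theorem~\ref{thm:energy}}\label{app:energy}

\begin{proof}
\emph{Necessity.} Fix $V$ and use the notation of \S\ref{sec:calib}. For each block $U_J$, draw $\sigma$ from $m_{U_J}$, and then draw $x\in\Omega_J$ with probability $\sigma(x)$. Record $x$ and the ratios $\sigma(y)/\sigma(x)$ for $y\in\Omega_J$.

Now delete one tensor factor, keeping only the ratios for those $y$ that agree with $x$ on that factor. By Lemma~\ref{lem:pass} for eigenbases, the result has the law of the record for the smaller system. Kolmogorov's theorem therefore gives a random $x\in\Omega$, together with a ratio for every $y$ that differs from $x$ in finitely many coordinates. Each ratio depends only on the energy difference between $y$ and $x$, because $\sigma$ is a function of the Hamiltonian.

The law $\bar q$ of $x$ is level, and its marginals are the diagonals of the mean states. By \eqref{eq:cont}, Proposition~\ref{prop:calib} applies to the deterministic measure $\bar q$. In particular, every row of $x$ contains a zero, so every $t\in\Gamma$ occurs as an energy difference. Let $R_t$ be the corresponding ratio, with $R_0=1$.

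Let $z,z'\in\Omega_J$ have equal energy. In every larger block, $\sigma(z,w)=\sigma(z',w)$ for all configurations $w$ of the other qubits. The ratios seen from $(z,w)$ and from $(z',w)$ are also the same function of the energy difference. Passing to the limit, the events that $x$ restricts to $z$ and to $z'$ have equal conditional probability given $R$.

So the conditional law of $x$ given $R$ is a random level measure with mean $\bar q$. By Proposition~\ref{prop:calib}, given $(\beta,R)$, the coordinates of $x$ are independent and Gibbs distributed. Set $Y_t=e^{\beta t}R_t$. In the block $U_\emptyset=V$, on the event that $x$ has first coordinate $a$, we have $\sigma(b)\propto R_{E_b-E_a}$. Thus $\sigma=\sigma^a$, and \eqref{eq:rep} gives the stated formula for $\Phi(V)$.

We next verify \eqref{eq:tc}. Fix a qubit of gap $s$, with coordinate $x_*$, and let $x'$ be $x$ with that qubit flipped. In a finite block, consider two configurations that differ only at this qubit and both have positive weight. Multiplying the weight of the first by their ratio gives the weight of the second. Summing over such pairs and passing to the limit yields
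\[
\E\big[\one_{\{x_*=0\}}\,R_s\,h(x',R_{s+\cdot}/R_s)\big]=\E\big[\one_{\{x_*=1\}}\,\one_{\{R_{-s}>0\}}\,h(x,R)\big]
\]
for all nonnegative measurable $h$. The flip does not change $\beta$. Take $h=f(\beta,Y)/\Theta_s$ and condition on $(\beta,R)$. Since $(1-\Theta_s)/\Theta_s=e^{\beta s}$, we obtain \eqref{eq:tc}.

Deleting the factor $V$ shows that the law of $(\beta,(Y_t)_{t\in\Gamma})$ does not depend on $V$. Deleting qubits shows that these laws are consistent as $\Gamma$ grows. They therefore define one balanced pair, indexed by $\R$, that represents $\Phi$ on all systems.

\medskip
\emph{Sufficiency.} Let $(\beta,Y)$ be balanced, and write $w_a=e^{-\beta E_a}/Z_V(\beta)$. Given the pair, draw a \emph{mark} $a$ with probability $w_a$, and set $\sigma=\sigma^a$. We claim that, given $\sigma$ alone, the mark equals $a$ with probability $\sigma(a)$.

Fix $a$ and $b$, and let $s=E_b-E_a$. When $Y_s>0$, the state $\sigma^b$ built from $Y_{s+\cdot}/Y_s$ is the state $\sigma^a$ built from $Y$. By \eqref{eq:sigmaa} we also have $Y_s\,w_b\,\sigma^a(a)=w_a\,\sigma^a(b)$. For nonnegative $h$, apply \eqref{eq:tc} to $f=w_b\,\sigma^b(a)\,h(\sigma^b)$, which vanishes when $Y_{-s}=0$. This gives
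\[
\E\big[w_b\,\sigma^b(a)\,h(\sigma^b)\big]=\E\big[w_a\,\sigma^a(b)\,h(\sigma^a)\big].
\]
Summing over $b$ proves the claim. In particular $\bar\rho(V)=\E\gamma_\beta(V)$, so the rule is continuous. It is covariant by construction.

On $V\otimes W$, use a product eigenbasis and write the mark as $(a,j)$. By the claim, the pair $(\sigma,j)$ has the same law as $\sigma$ together with the outcome of measuring $W$. By \eqref{eq:sigmaa}, the conditional state $\sigma_j$ is the state $\sigma^a$ of $V$. Given $(\beta,Y)$, the index $a$ is Gibbs distributed. Lemma~\ref{lem:collapse} now gives energy heredity.

\medskip
\emph{Uniqueness.} For a rule built from $(\beta,Y)$, the law of $\sigma$ satisfies \eqref{eq:rep}, and so equals $m_V$. By the claim, the records used in the proof of necessity consist of Gibbs distributed marks and the ratios $e^{-\beta t}Y_t$. That construction therefore recovers the law of $(\beta,Y)$ from $\Phi$.
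\end{proof}

\section{Proof of Theorem~\ref{thm:group}}\label{app:group}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:collapse} and the identity $\tau_{V\otimes W}=\tau_V\otimes\tau_W$.

For necessity, note that the proofs of Proposition~\ref{prop:states} and of the first claim of Lemma~\ref{lem:pass} use only inert systems and covariance. They apply here without change. We obtain unique measures $m_V$, concentrated on states that commute with all intertwiners of $V$.

We first show that $m_{V\otimes W}$ is concentrated on product states. Let $k=\dim W$, and measure $W\otimes\C^k$ in a basis of maximally entangled vectors. Every conditional state of $\sigma\otimes I/k$ is then $\tr_W\sigma$. By Lemma~\ref{lem:pass}, $\tr_W\sigma$ has law $m_V$ when $\sigma\sim m_{V\otimes W}$.

The computation \eqref{eq:square} now applies to any fixed basis of $W$. It shows that, almost surely, $\sigma_j=\tr_W\sigma$ whenever $p_j>0$. Choose finitely many bases whose rank-one projections span all operators on $W$. By linearity, $\sigma=\tr_W\sigma\otimes\tr_V\sigma$ almost surely.

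Permutations of the factors of $V^{\otimes n}$ are intertwiners. Hence $m_{V^{\otimes n}}$ is the law of $\sigma^{\otimes n}$ with $\sigma\sim m_V$. For almost every $\sigma$ and every $n$, the operator $\sigma^{\otimes n}$ thus commutes with all intertwiners of $V^{\otimes n}$. By the double commutant theorem, it lies in the span of $\{\pi(g)^{\otimes n}:g\in G\}$. Consequently, every homogeneous polynomial on $\mathrm{End}(V)$ that vanishes on $\pi(G)$ vanishes at $\sigma$.

We use two standard facts. First, the set
\[
K=\{\pi(g)e^{-C_V(\xi)}:g\in G,\ \xi\in\mathfrak g\}
\]
is a complex algebraic group, the complexification of $\pi(G)$ \citep{Chevalley}. Second, the Zariski closure of a constructible set over $\C$ equals its Euclidean closure.

The cone $\C^\times K$ is constructible. Its ideal is homogeneous and vanishes on $\pi(G)$, and hence at $\sigma$. So $\sigma$ lies in its closure, and we can write
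\[
\sigma=\lim_l c_l\,\pi(g_l)\,e^{-C_V(\xi_l)}.
\]
Then $\sigma^2=\sigma^*\sigma=\lim_l|c_l|^2e^{-2C_V(\xi_l)}$. Taking square roots and normalizing gives $\sigma=\lim_l\gamma_{\xi_l}(V)$.

Apply this conclusion to $V_1\otimes\cdots\otimes V_n$. We obtain consistent laws on $n$-tuples of states, each supported on the corresponding projection of $\mathcal T$. Since $\mathcal T$ is closed, their Kolmogorov extension $\nu$ is supported on $\mathcal T$. Under $\nu$, the state $\tau_V$ has law $m_V$, and \eqref{eq:rep} gives the representation.

Finally, any $\nu$ representing $\Phi$ induces measures that satisfy \eqref{eq:rep}. Its finite-dimensional marginals are therefore given by the measures $m_{V_1\otimes\cdots\otimes V_n}$, so $\nu$ is unique.
\end{proof}

\end{document}
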